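\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{An elementary proof of the structure theorems for smooth
valuations on manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cf{\mathcal{F}}
\def\ck{\mathcal{K}}
\def\cp{\mathcal{P}}
\def\cv{\mathcal{V}}
\def\cw{\mathcal{W}}
\def\one{\mathbf{1}}
\def\sgn{\operatorname{sgn}}
\def\Id{\operatorname{Id}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{ Q.E.D.\medskip}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Alesker proved that every smooth valuation on a manifold is the
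integral of a differential form over the characteristic cycle, and
that the graded sheaf associated with the canonical filtration is the
sheaf of sections of the bundle of translation invariant valuations.

We give a short proof of both theorems, starting from the original
definition of a smooth valuation. The form is constructed explicitly
from the first variation of the valuation. The proof does not use the
Irreducibility Theorem, the Casselman--Wallach theorem, valuations on
convex functions, or sheaf cohomology.
\end{abstract}

\tableofcontents

\section{Introduction.}\setcounter{subsection}{1}

Smooth valuations on manifolds were introduced by Alesker
\cite{AI,AII}. They are finitely additive functionals which are
continuous and, in local coordinates, behave smoothly under affine
maps. The theory rests on the fact that all of them come from
differential forms. Our purpose is to prove this fact, and the
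accompanying description of the canonical filtration, by elementary
means. We first state the results; complete definitions are in Section
\ref{background}.

Let $X$ be a smooth paracompact $n$-dimensional manifold, and let
$\cp(X)$ be the family of its simple differentiable subpolyhedra. The
smooth valuations on open subsets of $X$ form a sheaf $\cv_X^\infty$
with a filtration
$$\cv^\infty_X=\cw_0\supset\cw_1\supset\dots\supset\cw_n\supset
\cw_{n+1}=0.$$
Roughly, $\cw_i$ consists of the valuations which are $O(t^i)$ on a
convex set shrunk by the factor $t$. Let $Val_i(TX)$ be the bundle
whose fiber at $x$ is the space $Val_i^{sm}(T_xX)$ of smooth
translation invariant $i$-homogeneous valuations. Write
$\underline{Val}(TX)$ for the sheaf of smooth sections of
$\bigoplus_i Val_i(TX)$. The main theorem of \cite{AII} is the
following.

\begin{theorem}\label{main-gr}
For $0\leq i\leq n$ and every open $U\subset X$ there is an exact
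sequence
$$0\to\cw_{i+1}(U)\to\cw_i(U)\xrightarrow{I_i}
C^\infty(U,Val_i(TU))\to 0$$
compatible with restrictions and diffeomorphisms. In particular, the
graded sheaves $gr_\cw\cv_X^\infty$ and $\underline{Val}(TX)$ are
canonically isomorphic.
\end{theorem}

We prove it together with the description by forms. Let $\cf(X)$ be the
space of smooth $n$-forms on $T^*X$, twisted by the orientation bundle
of $X$, whose support is proper over $X$. Let $\cf_i(X)\subset\cf(X)$
consist of the forms all of whose terms, in local coordinates
$(x,\xi)$, contain at least $i$ factors $dx_j$. For $\eta\in\cf(X)$ put
$$(\Theta\eta)(P):=\int_{CC(P)}\eta,\qquad P\in\cp(X),$$
where $CC(P)$ is the characteristic cycle.

\begin{theorem}\label{main-forms}
One has $\cw_i(X)=\Theta(\cf_i(X))$ for all $i$. In particular, a
functional on $\cp(X)$ is a smooth valuation if and only if it equals
$\Theta\eta$ for some $\eta\in\cf(X)$.
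\end{theorem}

The remaining theorem in the introduction of \cite{AII}, on the
Euler--Verdier involution, follows in a few lines (Theorem \ref{EV}).

The proofs in \cite{AII} start from the case of a linear space
\cite{AI}. That case uses the Irreducibility Theorem \cite{A01},
originally proved by Beilinson--Bernstein localization, and the
Casselman--Wallach theorem \cite{Cas}. The passage from convex sets to
$\cp(X)$ uses Z\"ahle's approximation theorem \cite{Za,AF}, and the
passage to manifolds uses cohomology of soft sheaves.

Hofst\"atter and Knoerr \cite{HK} recently represented translation
invariant smooth valuations by forms without the Irreducibility
Theorem. They localize within the larger class of polynomial
valuations, pass to valuations on convex functions, and apply a
regularity theorem of Knoerr \cite{KPW}, which rests on a
Paley--Wiener--Schwartz type characterization. The form they construct
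need not be translation invariant; see also \cite[Section 5]{K26}. As
far as we know, this has been the most elementary approach so far.

The theorems above are Alesker's, and only the proof is new. It has two
main steps.

(1) The first variation of a translation invariant smooth valuation is
a differential operator in the support function. Testing it on
oscillating functions shows that it depends only on the Hessian and is
affine in rank one directions. An antisymmetrization turns it into a
family of exact forms on the sphere. Their primitives are the
coefficients of the required form. The construction is linear and
continuous, so it can be applied with parameters.

(2) A continuous valuation on $\cp(\RR^n)$ is determined by its values
on convex polytopes. We prove this by straightening a curved polyhedron
along one linear functional at a time, so that only functions of one
variable have to be approximated.

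After that, a partition of unity finishes the proof. Apart from
textbook analysis, we use only McMullen's polynomiality theorem,
Hadwiger's characterization of volume, Peetre's theorem, smooth
triangulations, and the basic properties of characteristic cycles.

Several ideas are borrowed. The polarization in Subsection
\ref{polarization} is due to Goodey and Weil \cite{GW}, and its
locality to Alesker \cite{A00}. The principle that weak continuity
forces dependence on minors of the Hessian is familiar from the theory
of null Lagrangians \cite{BCO}. The exact forms in (1) play the role of
the Rumin differential in the work of Bernig and Br\"ocker \cite{BB},
and Lemma \ref{variation} is a version of their variation formula. The
leading term of a valuation and the induction along the filtration come
from \cite{AI}. The statement in (2) is a lemma of \cite{AII}. We prove
all of these facts in the form in which we need them.

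Here is the plan of the article. Section \ref{background} collects
definitions and classical facts. Sections \ref{invariant} and
\ref{polytopes} carry out steps (1) and (2), and are independent of
each other. Section \ref{proofs} proves the theorems.

\section{Background.}\label{background}

Subsection \ref{convex} concerns valuations on convex sets, and
Subsection \ref{cycles} concerns polyhedra and their characteristic
cycles. Subsection \ref{smooth} recalls the definition of a smooth
valuation on a manifold. Throughout, $V=\RR^n$ is identified with its
dual, and $S\subset V$ is the unit sphere.

\subsection{Valuations on convex sets.}\label{convex}

Let $\ck(V)$ be the space of non-empty convex compact subsets of $V$
with the Hausdorff metric. A complex valued function $\phi$ on $\ck(V)$
is a {\itshape valuation} if
$\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)$ whenever $K\cup L$ is
convex. We put $\phi(\emptyset)=0$. Continuous valuations form a
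Fr\'echet space $CV(V)$ under uniform convergence on compact sets.

The translation invariant valuations with $\phi(tK)=t^k\phi(K)$ for
$t>0$ form a closed subspace $Val_k(V)$. It is a Banach space whose
norm $\|\phi\|$ is the supremum of $|\phi|$ over convex subsets of the
unit ball. By continuity, $Val_0(V)$ consists of the constants.

A vector in a representation of a Lie group is {\itshape smooth} if its
orbit map is infinitely differentiable. The $GL(V)$-smooth vectors of
$Val_k(V)$ form a Fr\'echet space $Val_k^{sm}(V)$, topologized as a
subspace of $C^\infty(GL(V),Val_k(V))$. Thus a family $\phi_x$ is
smooth in $Val^{sm}_k(V)$ exactly when $(x,g)\mapsto g\phi_x$ is smooth
in $Val_k(V)$.

\begin{theorem}[McMullen \cite{McM}, Hadwiger \cite{Had}; see
{\cite[Chapter 6]{Sch}}]\label{classical}
(i) Let $\phi\in Val_k(V)$, $k\geq1$. Then
$$\bar\phi(K_1,\dots,K_k):=\frac1{k!}
\sum_{\emptyset\neq J\subset\{1,\dots,k\}}(-1)^{k-|J|}
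\phi\Big(\sum_{j\in J}K_j\Big)$$
is linear in each argument with respect to Minkowski combinations with
non-negative coefficients, and $\bar\phi(K,\dots,K)=\phi(K)$.

(ii) The space $Val_n(V)$ is spanned by the volume.
\end{theorem}

\begin{definition}[\cite{AI}]
Let $QV(V)$ be the space of valuations $\phi$ for which
$K\mapsto[(t,x)\mapsto\phi(x+tK)]$ is a continuous map
$\ck(V)\to C^n([0,1]\times V)$. It carries the topology of uniform
convergence of these maps on compact subsets of $\ck(V)$. Let $SV(V)$
be the space of its smooth vectors for the affine group. For
$0\leq i\leq n+1$ let $W_i\subset SV(V)$ be defined by the conditions
$$\frac{d^j}{dt^j}\Big|_{t=0}\phi(x+tK)=0\quad\mbox{for all }j<i,\
x\in V,\ K\in\ck(V).$$
\end{definition}

\subsection{Polyhedra and characteristic cycles.}\label{cycles}

The elements of $\cp(X)$ are the compact connected smooth submanifolds
with corners of $X$, of any dimension. For instance, $\cp(V)$ contains
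the simple convex polytopes, which are dense in $\ck(V)$.

A {\itshape simple subdivision} of $P\in\cp(X)$ is a finite family of
cells $P_\lambda\in\cp(X)$ whose relative interiors partition $P$, such
that a cell meeting the relative interior of another cell contains that
cell. There are then unique integers $c_\lambda$ with
$\one_P=\sum c_\lambda\one_{P_\lambda}$. A complex valued functional
$\mu$ on $\cp(X)$ is a {\itshape finitely additive measure} if
$\mu(P)=\sum c_\lambda\mu(P_\lambda)$ for every simple subdivision.
This is the inclusion-exclusion condition of \cite{AII}.

By the Cairns--Whitehead theorem \cite{Wh}, in its standard version for
manifolds with corners, every $P\in\cp(X)$ has a subdivision into
smoothly imbedded simplices. Barycentric subdivision makes it
arbitrarily fine. Hence a finitely additive measure which vanishes near
every point is zero.

For $P\in\cp(X)$, or $P\in\ck(V)$, let $T_xP$ be the closed tangent
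cone at $x\in P$. Let $(T_xP)^o$ be the cone of covectors which are
non-negative on it. The {\itshape characteristic cycle} is
$$CC(P):=\bigcup_{x\in P}(T_xP)^o\subset T^*X.$$
It is an $n$-dimensional current, oriented by a local orientation of
$X$. We use the following standard properties; see \cite{Fu} and
\cite[Section 2]{AF}.

\begin{itemize}
\item[(C1)] $CC(P)$ is a Lagrangian cycle invariant under positive
dilations of the fibers. A diffeomorphism $F$ takes it to $CC(F(P))$ by
the lift $\bar F(x,\xi)=(F(x),(dF_x^{\,T})^{-1}\xi)$.

\item[(C2)] $\Theta\eta$ is a finitely additive measure for every
$\eta\in\cf(X)$.

\item[(C3)] For $\eta\in\cf(V)$ the function
$K\mapsto\int_{CC(K)}\eta$ is a continuous valuation on $\ck(V)$; we
denote it by $\Theta\eta$ as well. The mass of
$CC(K)\cap\{|\xi|\leq r\}$ is bounded when $K$ stays in a bounded set.

\item[(C4)] If $K$ is smooth and positively curved, with support
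function $h_K$, then the part of $CC(K)$ outside the zero section is
parametrized by $(r,u)\mapsto(\nabla h_K(u),-ru)$, where $r>0$ and
$u\in S$. The orientation does not depend on $K$.
\end{itemize}

Property (C2) can be checked pointwise. Over the interior of a cell,
$CC(P)$ is the conormal bundle of that cell with multiplicity
$\one_{(T_xP)^o}$. The tangent cones of the cells subdivide $T_xP$
\cite[Lemma 8]{AW}, and duality preserves linear relations among
indicator functions of closed convex cones \cite[Section IV.1]{Bar}.

\subsection{Smooth valuations.}\label{smooth}

For $P_N,P\in\cp(X)$ write $P_N\Rightarrow P$ if the $P_N$ stay in a
compact set, the cycles $CC(P_N)$ have bounded mass in each compact
subset of $T^*X$, and $(\Theta\eta)(P_N)\to(\Theta\eta)(P)$ for all
$\eta\in\cf(X)$. Since the cycles are conic, the mass condition means
that the normal cycles have bounded volume. A finitely additive measure
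$\mu$ is a {\itshape continuous valuation} if $P_N\Rightarrow P$
implies $\mu(P_N)\to\mu(P)$. Every $\Theta\eta$ is a continuous
valuation.

\begin{definition}[\cite{AII}]\label{def-smooth}
Let $U\subset X$ be open and $0\leq i\leq n+1$. A finitely additive
measure $\mu$ on $\cp(U)$ belongs to $\cw_i(U)$ if every point of $U$
has a neighborhood with a diffeomorphism $f$ onto $V$ such that
$f_*\mu$ is a continuous valuation which agrees on $\cp(V)\cap\ck(V)$
with an element of $W_i$. Elements of $\cv^\infty_X(U):=\cw_0(U)$ are
called {\itshape smooth valuations}.
\end{definition}

\begin{remark}
Continuity is listed among the defining properties in the introduction
of \cite{AII} and is used in its proofs, although the formal definition
there does not repeat it. We assume it only locally. We do not assume
that the $\cw_i$ are sheaves or even vector spaces; this will come out
of the proof.
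\end{remark}

\section{Translation invariant valuations.}\label{invariant}

This section proves the following result. Subsection
\ref{polarization} introduces the polarization, Subsection \ref{first}
describes the first variation, and Subsection \ref{form} constructs the
form.

\subsection{The polarization.}\label{polarization}

\begin{theorem}\label{section}
For $0\leq k\leq n$ there is a continuous linear map $s_k$ from
$Val_k^{sm}(V)$ to the space of smooth forms
$$\sum_{|I|=k,\ |J|=n-k}\eta_{IJ}(\xi)\,dx_I\wedge d\xi_J$$
supported in $\{|\xi|\leq1\}$, such that $\Theta(s_k\phi)=\phi$ on
$\ck(V)$.
\end{theorem}

For $k=0$ and $k=n$ the space $Val_k(V)$ is one-dimensional. It is
spanned by the image under $\Theta$ of
$\rho(\xi)\,d\xi_1\wedge\dots\wedge d\xi_n$ or
$\rho(\xi)\,dx_1\wedge\dots\wedge dx_n$ respectively, where $\rho\geq0$
is a bump function with $\rho(0)=1$. So let $1\leq k\leq n-1$, and fix
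$\phi\in Val^{sm}_k(V)$.

For $f\in C^\infty(S)$ let $Hf(u)$ be the Hessian at $u\in S$ of the
$1$-homogeneous extension of $f$. It annihilates $u$, so we regard it
as a symmetric tensor, or operator, on $u^\perp$. For $z\in V$ let
$\hat z(u)=\langle z,u\rangle$; we call such functions linear.

If $f$ is real and small in $C^2$, then $H(1+f)>0$, so $1+f$ is a
support function. By Theorem \ref{classical}(i) there is therefore a
unique symmetric complex $k$-linear form $\Phi=\Phi_\phi$ on
$C^\infty(S)$ which equals $\bar\phi$ on smooth support functions.

\begin{lemma}\label{Phi}
(i) $|\Phi(f_1,\dots,f_k)|\leq C\|\phi\|\prod_j\|f_j\|_{C^2}$, and
$\Phi$ vanishes if one of its arguments is linear.

(ii) Let $k\geq2$ and let $\psi\in C^\infty(S)$ be real. Put
$e_\lambda=\exp(\sqrt{-1}\lambda\psi)$. For any smooth
$\chi,f_3,\dots,f_k$,
$$\Phi(\chi e_{-\lambda},e_\lambda,f_3,\dots,f_k)=o(\lambda^4)
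\quad\mbox{as }\lambda\to\infty.$$

(iii) $\Phi$ vanishes if two of its arguments have disjoint supports.
\end{lemma}

\pf For real $f_j$ which are small in $C^2$, write $f_j=(1+f_j)-1$.
Then $\Phi(f_1,\dots,f_k)$ is an alternating sum of $2^k$ values of
$\bar\phi$ on bodies with support functions $1$ or $1+f_j$. By
multilinearity this gives the estimate in (i). It also shows that
$\Phi$ is continuous with respect to uniform convergence on
$C^2$-bounded sets. The functions $\lambda^{-2}\chi e_{\pm\lambda}$ are
bounded in $C^2$ and tend to zero uniformly, so (ii) follows. The
second assertion of (i) is the translation invariance of $\bar\phi$.

In (iii) we may assume that $f_1,f_2\geq0$ have disjoint supports,
because a function is a linear combination of non-negative functions
with slightly larger supports. Let $h\in C^\infty(S)$ be real with
$Hh>0$. For small $s,t\geq0$ let $K_{s,t}$ be the body with support
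function $h+sf_1+tf_2$. We claim that
$$K_{s,0}\cap K_{0,t}=K_{0,0},\qquad K_{s,0}\cup K_{0,t}=K_{s,t}.$$
The first equality holds since $\min(sf_1,tf_2)=0$. For the second, let
$x\in K_{s,t}$. The set $\{u\in S:\langle x,u\rangle>h(u)\}$ is the
trace on $S$ of a convex cone not containing the origin, so it is
connected. It is covered by the disjoint open sets $\{f_1>0\}$ and
$\{f_2>0\}$, hence lies in one of them. Accordingly $x\in K_{s,0}$ or
$x\in K_{0,t}$.

By the valuation property, the polynomial $\phi(K_{s,t})$ has no term
$st$. Thus $\Phi(f_1,f_2,h,\dots,h)=0$. Since $h$ ranges over an open
set of real functions, (iii) follows by polarization. \qed

\subsection{The first variation.}\label{first}

\begin{lemma}\label{A}
For any $f_2,\dots,f_k\in C^\infty(S)$ there is a function
$A(f_2,\dots,f_k)\in C^\infty(S)$ such that
$$\Phi(f_1,\dots,f_k)=\int_Sf_1\,A(f_2,\dots,f_k)\,du\quad
\mbox{for all }f_1\in C^\infty(S).$$
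\end{lemma}

\pf By Lemma \ref{Phi}(i) the formula defines a distribution $A$ of
order at most $2$. Rotating $\phi$ and all the $f_j$ simultaneously
does not change the value of $\Phi$. Hence for $Z\in\mathfrak{so}(n)$
$$\Phi_\phi(Zf_1,f_2,\dots,f_k)=-\Phi_{Z\phi}(f_1,\dots,f_k)
-\sum_{j\geq2}\Phi_\phi(f_1,\dots,Zf_j,\dots,f_k).$$
Since $Z\phi$ is again smooth, $ZA$ is a finite sum of distributions of
the same kind as $A$. By induction, every $Z_1\cdots Z_NA$ has order at
most $2$. The Laplacian $\Delta$ of $S$ is a sum of squares of rotation
fields. So all $\Delta^NA$ lie in one Sobolev space, and $A$ is smooth.
\qed

For vectors $y,z$ write $y\cdot z:=y\otimes z+z\otimes y$. We identify
the differential at $u$ of a function on $S$ with a vector in
$u^\perp$. Multilinear forms are extended to complex arguments by
linearity.

\begin{proposition}\label{second-order}
For each $u\in S$ there is a symmetric $(k-1)$-linear form $b_u$ on the
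symmetric $2$-tensors on $u^\perp$ such that
\begin{equation}\label{b}
A(f_2,\dots,f_k)(u)=b_u(Hf_2(u),\dots,Hf_k(u)).
\end{equation}
If $k\geq3$, then $b_u(z\cdot z,z\cdot z,\dots)=0$ for all
$z\in u^\perp$, whatever the remaining arguments are.
\end{proposition}

\pf For $k=1$ take $b_u=A(u)$. Let $k\geq2$, fix $f_3,\dots,f_k$, and
put $Lf=A(f,f_3,\dots,f_k)$. By Lemma \ref{Phi}(iii), $L$ does not
increase supports. Peetre's theorem \cite{Pe} says that a linear
operator on the smooth functions on a compact manifold with this
property is a differential operator with smooth coefficients.

Suppose $L\neq0$, and let $N$ be its order and $q$ its principal
symbol. Since $\Phi$ is symmetric, $L$ equals its transpose, so $N$ is
even. Choose $\chi$ and a real $\psi$ with
$\int_S\chi\,q(u,d\psi)\,du\neq0$. Then
$\int_S\chi e_{-\lambda}Le_\lambda\,du$ is a polynomial in $\lambda$ of
degree exactly $N$. By Lemma \ref{Phi}(ii), $N<4$. Hence $N\leq2$.

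By symmetry, $A(f_2,\dots,f_k)(u)$ depends only on the $2$-jets of the
$f_j$ at $u$. It vanishes if some $f_j$ is linear. If $Hf(u)=0$, then
$f$ has the same $2$-jet at $u$ as a linear function. Every symmetric
tensor on $u^\perp$ is of the form $Hf(u)$. This proves (\ref{b}).

Now let $k\geq3$. We have
$He_{\pm\lambda}=e_{\pm\lambda}(-\lambda^2d\psi\otimes d\psi
+O(\lambda))$. Therefore
$$\Phi(f_3,e_{-\lambda},e_\lambda,f_4,\dots,f_k)=\lambda^4\int_Sf_3\,
b_u(d\psi\otimes d\psi,d\psi\otimes d\psi,Hf_4,\dots,Hf_k)\,du
+O(\lambda^3).$$
By Lemma \ref{Phi}(ii) the integral vanishes. Since $\psi$ and the
$f_j$ are arbitrary, the last assertion follows. \qed

The next lemma is pure linear algebra. It resembles the recovery of a
curvature tensor from its sectional curvatures.

\begin{lemma}\label{algebra}
Let $b$ be a symmetric $m$-linear form on the symmetric $2$-tensors on
a Euclidean space with orthonormal basis $(e_j)$. If $m\geq 2$, assume
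that $b(z\cdot z,z\cdot z,\dots)=0$ for all $z$. Put
$$R(z_1,\dots,z_m;y_1,\dots,y_m):=\sum_{\pi\in\mathfrak S_m}\sgn\pi\
b(z_{\pi(1)}\cdot y_1,\dots,z_{\pi(m)}\cdot y_m).$$
Then $R$ is alternating in the $z$'s and in the $y$'s, and for every
real symmetric operator $H$
$$\sum_{j_1,\dots,j_m}R(e_{j_1},\dots,e_{j_m};He_{j_1},\dots,He_{j_m})
=(m+1)!\ b(H,\dots,H).$$
\end{lemma}

\pf The first assertion follows from the symmetry of $b$. Polarizing
the assumption gives
$$b(z\cdot y,z\cdot w,\dots)=-\tfrac12\,b(z\cdot z,y\cdot w,\dots).$$
Apply this $r-1$ times to each cycle of $\pi$ of length $r$. If $\pi$
has $c(\pi)$ cycles, we get
$$\sgn\pi\ b(z_{\pi(1)}\cdot z_1,\dots,z_{\pi(m)}\cdot z_m)
=2^{c(\pi)-m}\,b(z_1\cdot z_1,\dots,z_m\cdot z_m).$$
Since $\sum_\pi2^{c(\pi)}=2\cdot3\cdots(m+1)$, it follows that
$$R(z_1,\dots,z_m;z_1,\dots,z_m)
=(m+1)!\ b(z_1\otimes z_1,\dots,z_m\otimes z_m).$$
The sum in the lemma does not depend on the orthonormal basis. Choosing
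a basis in which $H=\sum t_je_j\otimes e_j$ gives the result. \qed

\subsection{Construction of the form.}\label{form}

\noindent{\bf Proof of Theorem \ref{section}.} For
$z=(z_1,\dots,z_k)\in V^k$ and $g_1,\dots,g_k\in C^\infty(S)$ put
$$T_z(g_1,\dots,g_k):=\sum_{\pi\in\mathfrak S_k}\sgn\pi\
\Phi(\hat z_{\pi(1)}g_1,\dots,\hat z_{\pi(k)}g_k).$$
By Lemma \ref{A} this equals $\int_Sg_1B_z(g_2,\dots,g_k)\,du$, where
$$B_z(g_2,\dots,g_k):=\sum_{\pi\in\mathfrak S_k}\sgn\pi\
\hat z_{\pi(1)}A(\hat z_{\pi(2)}g_2,\dots,\hat z_{\pi(k)}g_k)$$
is a smooth function on $S$, multilinear and alternating in $z$.

{\itshape Step 1: $T_z$ is given by a form.} Fix $u\in S$, and let
$R_u$ be associated with $b_u$ as in Lemma \ref{algebra}. If
$y\perp u$, then $\hat y(u)=0$ and, by the product rule,
$H(\hat yg)(u)=y\cdot dg(u)$. So for $z_2,\dots,z_k\perp u$ formula
(\ref{b}) gives
\begin{equation}\label{B}
B_z(g_2,\dots,g_k)(u)=
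\begin{cases}
0&\mbox{if }z_1\perp u,\\
R_u(z_2,\dots,z_k;dg_2(u),\dots,dg_k(u))&\mbox{if }z_1=u.
\end{cases}
\end{equation}
These tuples $z$ span $\wedge^kV$. Hence, for every $z$, the value of
$B_z$ at $u$ is an alternating multilinear function of
$dg_2(u),\dots,dg_k(u)$. So there is a unique $(n-k)$-form $\tau_z$ on
$S$ with $B_z\,du=dg_2\wedge\dots\wedge dg_k\wedge\tau_z$. It is
smooth, as one sees by taking the $g_j$ among local coordinates. Thus
\begin{equation}\label{tau}
T_z(g_1,\dots,g_k)=\int_Sg_1\,dg_2\wedge\dots\wedge dg_k\wedge\tau_z.
\end{equation}

{\itshape Step 2: $\tau_z$ is exact.} Since $\Phi$ vanishes on linear
functions, $T_z(1,g_2,\dots,g_k)=0$. For $k=1$ this says that the top
degree form $\tau_z$ has integral zero. For $k\geq2$ it says, by
Stokes' theorem, that $d\tau_z$ annihilates all forms
$g_2\,dg_3\wedge\dots\wedge dg_k$. These span the $(k-2)$-forms, so
$\tau_z$ is closed; its degree lies between $1$ and $n-2$. In both
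cases $\tau_z$ is exact.

Put $\omega_z=(-1)^kd^*\Delta^{-1}\tau_z$, where $\Delta^{-1}$ is the
Green operator of the Hodge Laplacian. Then
$d\omega_z=(-1)^k\tau_z$, and (\ref{tau}) becomes
\begin{equation}\label{omega}
T_z(g_1,\dots,g_k)=\int_Sdg_1\wedge\dots\wedge dg_k\wedge\omega_z.
\end{equation}

{\itshape Step 3: recovering $\phi$.} Let $K$ be smooth and positively
curved, with support function $h$. For an orthonormal basis
$e_1,\dots,e_n$ of $V$ let $h_j=\langle\nabla h,e_j\rangle$, considered
as a function on $S$. For $J=(j_1,\dots,j_k)\in\{1,\dots,n\}^k$ write
$e_J=(e_{j_1},\dots,e_{j_k})$. The function
$$\sum_Jh_{j_1}B_{e_J}(h_{j_2},\dots,h_{j_k})$$
does not depend on the basis, since each index occurs twice and
linearly. To evaluate it at $u$, take $e_n=u$. Then
$$h_n(u)=h(u),\qquad dh_n(u)=0,\qquad dh_j(u)=Hh(u)e_j\ \ (j<n).$$
By (\ref{B}), a term can be non-zero only if one of its indices is $n$.
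Since $dh_n(u)=0$, this index must be $j_1$, and all others are less
than $n$. By (\ref{B}) and Lemma \ref{algebra} with $m=k-1$, the value
at $u$ is $k!\,h(u)\,b_u(Hh(u),\dots,Hh(u))$. Integrating over $S$ we
obtain
$$\sum_JT_{e_J}(h_{j_1},\dots,h_{j_k})=k!\,\Phi(h,\dots,h)
=k!\,\phi(K).$$
Now use the standard basis, and define a form on $V\times S$ by
$$\omega:=\frac1{k!}\sum_Jdx_{j_1}\wedge\dots\wedge dx_{j_k}
\wedge\omega_{e_J}.$$
By (\ref{omega}), $\phi(K)$ is the integral over $S$ of the pull-back
of $\omega$ under $u\mapsto(\nabla h(u),u)$.

Fix $\rho\in C_c^\infty((0,1))$ with integral $1$. Let $\tilde\omega$
be the pull-back of $\omega$ under $(x,\xi)\mapsto(x,-\xi/|\xi|)$, and
put $s_k\phi:=\pm\rho(|\xi|)\,d|\xi|\wedge\tilde\omega$. By (C4), with
a sign depending only on $n$, we have $\Theta(s_k\phi)=\phi$ on smooth
positively curved bodies. These are dense in $\ck(V)$, so by (C3) the
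equality holds everywhere.

{\itshape Step 4: continuity.} All the constructions are linear in
$\phi$. By (\ref{tau}) and Lemma \ref{Phi}(i), the pairing of $\tau_z$
with any smooth $(k-1)$-form is continuous in $\phi$. By the closed
graph theorem, $\phi\mapsto\tau_z$ is continuous from $Val^{sm}_k(V)$
to the smooth forms. The operator $d^*\Delta^{-1}$ is continuous on
smooth forms, so $s_k$ is continuous. \qed

\section{Continuous valuations and convex polytopes.}\label{polytopes}

Subsection \ref{convergence} gives a criterion for the convergence
$\Rightarrow$. In Subsection \ref{uniqueness} we use it to show that a
continuous valuation is determined by its values on polytopes.

\subsection{A convergence criterion.}\label{convergence}

In this section a {\itshape polytope} is a simple convex polytope of
any dimension in $V$. Call a smooth map $F\colon V\to V$
{\itshape admissible} on a polytope $D$ if $\|dF-\Id\|<1$ on $D$. Then
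$F$ maps a convex neighborhood of $D$ diffeomorphically onto its image,
so $F(D)\in\cp(V)$. Convex combinations of admissible maps are
admissible. Let $M_r(P)$ denote the mass of
$CC(P)\cap\{|\xi|\leq r\}$.

\begin{lemma}\label{variation}
For $\eta\in\cf(V)$ and a compact set $Q\subset V$ there are constants
$C,r$ with the following property. If $F_0,F_1$ are admissible on $D$,
$F_s=(1-s)F_0+sF_1$, and $F_s(D)\subset Q$ for $0\leq s\leq1$, then
$$|(\Theta\eta)(F_1(D))-(\Theta\eta)(F_0(D))|\leq
C\sup_D|F_1-F_0|\cdot\sup_sM_r(F_s(D)).$$
\end{lemma}

\pf Let $\alpha=\sum\xi_j\,dx_j$. Exterior multiplication by the
symplectic form $d\alpha$ is a pointwise isomorphism from $(n-1)$-forms
to $(n+1)$-forms. Hence $d\eta=d\alpha\wedge\zeta$ for a smooth form
$\zeta$ with the same support as $d\eta$.

Let $Y$ be the velocity field of the lifts $\bar F_s$. They preserve
$\alpha$, so $i_Yd\alpha=-d(\alpha(Y))$. The cycle $\Gamma=CC(F_s(D))$
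is Lagrangian. By Cartan's formula and Stokes' theorem,
$$\frac d{ds}\int_\Gamma\eta=\int_\Gamma i_Y(d\alpha\wedge\zeta)
=-\int_\Gamma d(\alpha(Y))\wedge\zeta=\int_\Gamma\alpha(Y)\,d\zeta.$$
At a point $(F_s(x),\xi)$ we have
$\alpha(Y)=\langle\xi,F_1(x)-F_0(x)\rangle$. Over $Q$ the support of
$\zeta$ lies in $\{|\xi|\leq r\}$ for some $r$. The estimate follows.
\qed

Fix a smooth map $G\colon V\to V$, a vector $v$, and a linear
functional $\ell$. For a real function $g\in C^\infty(\RR)$ put
$$F_g(x):=G(x)+g(\ell(x))\,v.$$

\begin{lemma}\label{ridge}
Let $D_N$ be polytopes with a bounded number of faces, converging to a
polytope $D$ in the Hausdorff metric. Let $g_N,g$ be smooth, and assume
that

(a) $\|dF_{g_N}-\Id\|\leq\theta$ and $\|dF_g-\Id\|\leq\theta$ on $D_N$
for a fixed $\theta<1$;

(b) $\sup_{\ell(D_N)}|g_N-g|\to0$, and $\int_{\ell(D_N)}|g_N''|$ is
bounded.

\noindent Then $F_{g_N}(D_N)\Rightarrow F_g(D)$.
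\end{lemma}

\pf Let $\gamma=(1-s)g+sg_N$ with $0\leq s\leq1$. We first bound
$M_r(F_\gamma(D_N))$ independently of $s$ and $N$. By (a), this is at
most the mass of the image under $\bar F_\gamma$ of
$CC(D_N)\cap\{|\xi|\leq2r\}$. On the latter set, again by (a), the
differential of $\bar F_\gamma$ is a uniformly bounded operator plus a
rank one operator $\gamma''(\ell(x))\,w\otimes d\ell$ with $w$
uniformly bounded.

The cycle $CC(D_N)$ is a union of cells $E\times E'$, where $E$ is a
face and $E'$ is a cone. Let $|\ell_E|$ be the norm of the restriction
of $d\ell$ to $E$. Since the second operator has rank one, the Jacobian
of $\bar F_\gamma$ on this cell is at most
$C(1+|\gamma''(\ell)|\,|\ell_E|)$. The sections of $E$ by the
hyperplanes $\ell=\mathrm{const}$ have bounded volume, so Fubini's
theorem gives
$$\int_E|\gamma''(\ell)|\,|\ell_E|\leq C\int_{\ell(D_N)}|\gamma''|.$$
By (b), the required bound follows.

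Now Lemma \ref{variation} and (b) give
$(\Theta\eta)(F_{g_N}(D_N))-(\Theta\eta)(F_g(D_N))\to0$ for every
$\eta\in\cf(V)$. Finally, $F_g$ is a diffeomorphism near $D$, so
$(\Theta\eta)(F_g(D_N))\to(\Theta\eta)(F_g(D))$ by (C1) and (C3). \qed

\subsection{Uniqueness.}\label{uniqueness}

\begin{theorem}\label{unique}
A continuous valuation $\mu$ on $\cp(V)$ which vanishes on all simple
convex polytopes is zero.
\end{theorem}

\pf {\itshape Step 1.} We show by induction on $m$ that $\mu(F(D))=0$
whenever $F$ is admissible on a polytope $D$ and is the sum of an
affine map and $m$ terms of the form $g(\ell(x))v$. For $m=0$ the set
$F(D)$ is a polytope.

For $m\geq1$ write $F=F_g$, where $G$ contains the other terms. The
induction hypothesis applies to $F_\beta$ for every affine function
$\beta$. Choose $\theta$ with $\sup_D\|dF-\Id\|<\theta<1$.

For a large integer $N$ choose a set of nodes $c_0+\frac1N\ZZ$ which
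avoids the values of $\ell$ at the vertices of $D$. Let $\bar g$ be the
piecewise affine interpolant of $g$ at these nodes. For
$0<\delta<1/(2N)$ let $g_{N,\delta}$ be the convolution of $\bar g$
with an even smooth probability density supported in
$[-\delta,\delta]$. The jumps of $\bar g'$ near $\ell(D)$ are $O(1/N)$,
and there are $O(N)$ of them. Hence on $\ell(D)$, uniformly in
$\delta$,
\begin{equation}\label{spline}
|g_{N,\delta}-g|+|g_{N,\delta}'-g'|=O(1/N),\qquad
\int_{\ell(D)}|g_{N,\delta}''|=O(1).
\end{equation}
In particular $\|dF_{g_{N,\delta}}-\Id\|\leq\theta$ on $D$ for large
$N$.

Fix such an $N$ and let $\delta$ be small. The hyperplanes
$\ell=c\pm\delta$, where $c$ is a node, miss the vertices of $D$. So
they cut $D$ into simple polytopes, which together with their faces
form a simple subdivision. Among the pieces are the thin slabs
$D_{c,\delta}=D\cap\{|\ell-c|\leq\delta\}$. On every other piece, and
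on every cut, $g_{N,\delta}$ and its derivative agree with those of an
affine function. By additivity and the induction hypothesis,
$$\mu(F_{g_{N,\delta}}(D))=\sum_{c\in\ell(D)}
\mu(F_{g_{N,\delta}}(D_{c,\delta})).$$

Let $\beta$ be the affine function equal to $\bar g$ just to the right
of the node $c$. On $\ell(D_{c,\delta})$ we have
$|g_{N,\delta}-\beta|=O(\delta)$ and $|\beta'-g'|=O(1/N)$. So, if $N$
is large, Lemma \ref{ridge} applies as $\delta\to0$ and gives
$$F_{g_{N,\delta}}(D_{c,\delta})\Rightarrow
F_\beta(D\cap\{\ell=c\}).$$
By the induction hypothesis $\mu$ vanishes on the limit. Hence we can
choose $\delta_N$ such that $g_N:=g_{N,\delta_N}$ satisfies
$|\mu(F_{g_N}(D))|<1/N$. By (\ref{spline}) and Lemma \ref{ridge} again,
$F_{g_N}(D)\Rightarrow F_g(D)$. Thus $\mu(F_g(D))=0$.

{\itshape Step 2.} Powers of linear functionals span the polynomials,
so Step 1 covers all admissible polynomial maps. Any map $F$ admissible
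on $D$ is a $C^2$-limit, near $D$, of polynomial maps $F_N$. The lifts
$\bar F_N$ converge locally in $C^1$, so $F_N(D)\Rightarrow F(D)$.
Hence $\mu(F(D))=0$.

{\itshape Step 3.} Triangulate $P\in\cp(V)$. Let $\iota$ be the smooth
imbedding parametrizing one of the simplices, and let $L$ be its affine
approximation at a point $y$. Near $y$ we can write $\iota=F\circ L$,
where $F\colon V\to V$ is smooth and $dF=\Id$ at $L(y)$. By
compactness, after sufficiently many barycentric subdivisions every
simplex has the form $F(D)$ with $F$ admissible on an affine simplex
$D$. By Step 2 and additivity, $\mu(P)=0$. \qed

\section{Proofs of the main theorems.}\label{proofs}

Subsection \ref{linear} treats convex sets in a linear space, and
Subsection \ref{manifolds} treats manifolds. Subsection
\ref{involution} deals with the Euler--Verdier involution.

\subsection{Linear spaces.}\label{linear}

Let $\eta\in\cf_i(X)$, written in local coordinates as
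$\sum_{|I|\geq i}\eta_{IJ}(x,\xi)\,dx_I\wedge d\xi_J$. Its
{\itshape principal part} at $x$ is the translation invariant form
$$[\eta]_x:=\sum_{|I|=i}\eta_{IJ}(x,\xi)\,dy_I\wedge d\xi_J
\in\cf_i(T_xX),$$
where $y$ is the variable in $T_xX$ and $x$ is frozen. Under a change
of coordinates, $dx$ transforms by the Jacobian matrix, and $d\xi$ by
its inverse transpose up to terms in $dx$. Hence $\cf_i(X)$ and
$[\eta]_x$ do not depend on the coordinates. Note that
$\eta\mapsto[\eta]_x$ commutes with multiplication by functions on $X$.

\begin{lemma}\label{forms-smooth}
If $\eta\in\cf_i(V)$, then $\Theta\eta\in W_i$, and for $x\in V$,
$K\in\ck(V)$
\begin{equation}\label{limit}
\lim_{t\to+0}t^{-i}(\Theta\eta)(x+tK)=(\Theta[\eta]_x)(K).
\end{equation}
\end{lemma}

\pf Put $m_{t,x}(y,\xi)=(x+ty,\xi)$. For an invertible affine map $g$
and $t>0$, property (C1) gives
$$(\Theta\eta)(g(x+tK))=\int_{CC(K)}m_{t,x}^*\,\bar g^*\eta.$$
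By continuity this also holds for $t=0$. The integrand is smooth in all
variables, and its support is locally uniformly bounded in $\xi$. By
(C3), all derivatives of the integral in $(g,t,x)$ exist and are
continuous in $(g,t,x,K)$. Hence $\Theta\eta\in SV(V)$. The remaining
assertions follow from $m_{t,x}^*\eta=t^i[\eta]_x+O(t^{i+1})$. \qed

\begin{lemma}\label{leading}
(i) Let $\phi\in W_i$ with $i\leq n$, and put
$\phi_x(K):=\lim_{t\to+0}t^{-i}\phi(x+tK)$. Then $x\mapsto\phi_x$ is a
smooth map $V\to Val_i^{sm}(V)$. It vanishes if and only if
$\phi\in W_{i+1}$.

(ii) $W_{n+1}=0$.
\end{lemma}

\pf (i) By Taylor's formula and the definition of $QV(V)$,
\begin{equation}\label{taylor}
\phi(x+tK)=t^i\phi_x(K)+o(t^i)
\end{equation}
uniformly for $(x,K)$ in compact sets, and $\phi_x(K)$ is continuous in
$(x,K)$. Clearly $\phi_x$ is an $i$-homogeneous valuation. It is
translation invariant, by (\ref{taylor}) and the identity
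$x+t(K+y)=(x+ty)+tK$.

The valuation $K\mapsto\phi(x+gK)$ is a smooth function of
$(x,g)\in V\times GL(V)$ with values in $QV(V)$. The map
$\psi\mapsto[K\mapsto\frac1{i!}\frac{d^i}{dt^i}|_{t=0}\psi(tK)]$ from
$QV(V)$ to $CV(V)$ is linear and continuous, and it takes this
valuation to $K\mapsto\phi_x(gK)$. This proves smoothness. The last
assertion is the definition of $W_{i+1}$.

(ii) Let $\phi\in W_{n+1}$ and $K\in\ck(V)$. Cut $K$ successively by
the hyperplanes $x_j\in t\ZZ$. The valuation property expresses
$\phi(K)$ as a signed sum of $O(t^{-n})$ terms $\phi(x+tK')$, with $x$
bounded and $K'\subset[0,1]^n$. By (\ref{taylor}) with $i=n$, these
terms are uniformly $o(t^n)$. Letting $t\to0$ gives $\phi(K)=0$. \qed

\begin{corollary}\label{local}
(i) For every smooth map $x\mapsto\phi_x$ from $V$ to $Val_i^{sm}(V)$
there is $\eta\in\cf_i(V)$ with $\Theta[\eta]_x=\phi_x$ for all $x$.

(ii) $W_i=\Theta(\cf_i(V))$ for $0\leq i\leq n+1$.
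\end{corollary}

\pf (i) Let the value of $\eta$ at $(x,\xi)$ be the value of
$s_i\phi_x$ at $\xi$. Since $s_i$ is linear and continuous (Theorem
\ref{section}), $\eta$ is smooth. It is supported in $\{|\xi|\leq1\}$,
and $[\eta]_x=s_i\phi_x$.

(ii) One inclusion is Lemma \ref{forms-smooth}. The other follows by
descending induction on $i$, starting from $W_{n+1}=0$. Given
$\phi\in W_i$, apply (i) to the family $\phi_x$ of Lemma
\ref{leading}. By (\ref{limit}), $\phi-\Theta\eta\in W_{i+1}$. \qed

\subsection{Manifolds.}\label{manifolds}

\noindent{\bf Proof of Theorems \ref{main-gr} and \ref{main-forms}.}

{\itshape Step 1: local description.} A finitely additive measure $\mu$
belongs to $\cw_i(U)$ if and only if near each point it equals
$\Theta\eta$ with $\eta\in\cf_i$. The ``if'' part is Lemma
\ref{forms-smooth}. Conversely, take a chart as in Definition
\ref{def-smooth}. By Corollary \ref{local}(ii) there is
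$\eta\in\cf_i(V)$ such that the continuous valuation
$f_*\mu-\Theta\eta$ vanishes on simple convex polytopes. By Theorem
\ref{unique} it is zero.

In particular, $\cw_i$ is a presheaf of vector spaces,
$\Theta(\cf_i(U))\subset\cw_i(U)$, and $\cw_{n+1}=0$.

{\itshape Step 2: the map $I_i$.} If $\mu\in\cw_i(U)$ equals
$\Theta\eta$ near $x$, with $\eta\in\cf_i$, put
$$(I_i\mu)(x):=\Theta[\eta]_x\in Val_i(T_xX).$$
This definition involves no chart. By (\ref{limit}), in any chart the
value of $(I_i\mu)(x)$ on a simple convex polytope $K$ is
$\lim t^{-i}\mu(x+tK)$, so it does not depend on $\eta$ either. Thus
$I_i$ is well defined and commutes with restrictions and
diffeomorphisms. By Lemma \ref{leading}(i), $I_i\mu$ is a smooth
section of $Val_i(TU)$, and $I_i\mu=0$ implies $\mu\in\cw_{i+1}(U)$.
Conversely, if $\mu\in\cw_{i+1}(U)$, we can take $\eta\in\cf_{i+1}$,
and then $[\eta]_x=0$.

{\itshape Step 3: $I_i\circ\Theta$ maps $\cf_i(U)$ onto
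$C^\infty(U,Val_i(TU))$.} Let $\varphi$ be a smooth section. Take a
locally finite covering of $U$ by charts $U_\nu\simeq V$ and a
subordinate partition of unity $\rho_\nu$. By Corollary
\ref{local}(i) there are $\eta_\nu\in\cf_i(U_\nu)$ with
$\Theta[\eta_\nu]_x=\varphi(x)$ on $U_\nu$. Then
$\eta=\sum\rho_\nu\eta_\nu$ lies in $\cf_i(U)$, and
$\Theta[\eta]_x=\sum\rho_\nu(x)\varphi(x)=\varphi(x)$. Together with
Step 2 this gives the exact sequence of Theorem \ref{main-gr}.

{\itshape Step 4: global forms.} Let $\{U_\nu\}$ be any open covering
of $U$, and let $\mu_\nu\in\cw_i(U_\nu)$ agree on overlaps. We claim
that there is $\eta\in\cf_i(U)$ with $\Theta\eta=\mu_\nu$ on each
$U_\nu$. For $i=n+1$ take $\eta=0$. For $i\leq n$, the sections
$I_i\mu_\nu$ glue to a section over $U$, which by Step 3 equals
$I_i\Theta\eta'$ for some $\eta'\in\cf_i(U)$. The valuations
$\mu_\nu-\Theta\eta'$ lie in $\cw_{i+1}(U_\nu)$ and agree on overlaps.
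The claim follows by descending induction.

For the trivial covering of $X$ the claim gives Theorem
\ref{main-forms}. For general coverings it shows that compatible
sections of $\cw_i$ glue. They glue uniquely, because a finitely
additive measure vanishing locally is zero. Thus $\cw_i$ is a sheaf,
and the exact sequence identifies $\cw_i/\cw_{i+1}$ with the sheaf of
smooth sections of $Val_i(TX)$. \qed

\subsection{The Euler--Verdier involution.}\label{involution}

Let $a$ be the map $(x,\xi)\mapsto(x,-\xi)$ of $T^*X$.

\begin{theorem}[\cite{AII}]\label{EV}
The formula $\sigma(\Theta\eta)=(-1)^n\Theta(a^*\eta)$ defines an
involution of $\cv_X^\infty$ preserving each $\cw_i$. On
$\cw_i/\cw_{i+1}$ it is induced by the map
$\phi\mapsto[K\mapsto(-1)^i\phi(-K)]$ on the fibers of $Val_i(TX)$.
\end{theorem}

\pf For a simple convex polytope $D\subset V$ one has
$$a_*CC(D)=(-1)^n\sum_E(-1)^{\dim E}CC(E),$$
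where $E$ runs over all non-empty faces, including $D$. Indeed, over
the interior of an $r$-dimensional face, the multiplicity of $CC(D)$ in
the conormal bundle is $\prod_{j=1}^{\dim D-r}\one_{\{\xi_j\geq0\}}$ in
suitable coordinates. The map $a$ multiplies the orientation by
$(-1)^{n-r}$ and replaces each factor, almost everywhere, by
$1-\one_{\{\xi_j\geq0\}}$. Expanding the product gives the formula.

Hence, if $\Theta\eta=0$, then in every chart $\Theta(a^*\eta)$
vanishes on simple convex polytopes. By Theorem \ref{unique} it is
zero. So $\sigma$ is well defined. It preserves $\cw_i$ by Theorem
\ref{main-forms}, since $a^*$ preserves $\cf_i$.

Finally, let $\eta\in\cf_i$. Then $[a^*\eta]_x=a^*[\eta]_x$. The lift
of $y\mapsto-y$ pulls $[\eta]_x$ back to $(-1)^{n+i}a^*[\eta]_x$, the
factor $(-1)^n$ coming from the orientation bundle. By (C1),
$(-1)^n(\Theta[a^*\eta]_x)(K)=(-1)^i(\Theta[\eta]_x)(-K)$. \qed

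\begin{thebibliography}{99}

\bibitem{A00} Alesker, S.; On P. McMullen's conjecture on translation
invariant valuations. Adv. Math. 155 (2000), 239--263.

\bibitem{A01} Alesker, S.; Description of translation invariant
valuations on convex sets with solution of P. McMullen's conjecture.
Geom. Funct. Anal. 11 (2001), 244--272.

\bibitem{AI} Alesker, S.; Theory of valuations on manifolds, I. Linear
spaces. Israel J. Math. 156 (2006), 311--339. arXiv:math/0503397.

\bibitem{AII} Alesker, S.; Theory of valuations on manifolds, II. Adv.
Math. 207 (2006), 420--454. arXiv:math/0503399.

\bibitem{AF} Alesker, S.; Fu, J.H.G.; Theory of valuations on
manifolds, III. Multiplicative structure in the general case. Trans.
Amer. Math. Soc. 360 (2008), 1951--1981. arXiv:math/0509512.

\bibitem{AW} Allendoerfer, C.B.; Weil, A.; The Gauss--Bonnet theorem
for Riemannian polyhedra. Trans. Amer. Math. Soc. 53 (1943), 101--129.

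\bibitem{BCO} Ball, J.M.; Currie, J.C.; Olver, P.J.; Null Lagrangians,
weak continuity, and variational problems of arbitrary order. J. Funct.
Anal. 41 (1981), 135--174.

\bibitem{Bar} Barvinok, A.; A course in convexity. Amer. Math. Soc.,
Providence, 2002.

\bibitem{BB} Bernig, A.; Br\"ocker, L.; Valuations on manifolds and
Rumin cohomology. J. Differential Geom. 75 (2007), 433--457.

\bibitem{Cas} Casselman, W.; Canonical extensions of Harish-Chandra
modules to representations of $G$. Canad. J. Math. 41 (1989), 385--438.

\bibitem{Fu} Fu, J.H.G.; Curvature measures of subanalytic sets. Amer.
J. Math. 116 (1994), 819--880.

\bibitem{GW} Goodey, P.; Weil, W.; Distributions and valuations. Proc.
London Math. Soc. (3) 49 (1984), 504--516.

\bibitem{Had} Hadwiger, H.; Vorlesungen \"uber Inhalt, Oberfl\"ache und
Isoperimetrie. Springer, Berlin, 1957.

\bibitem{HK} Hofst\"atter, G.C.; Knoerr, J.; Localization of valuations
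and Alesker's irreducibility theorem. arXiv:2510.25698.

\bibitem{KPW} Knoerr, J.; A Paley--Wiener--Schwartz theorem for smooth
valuations on convex functions. Preprint, 2025.

\bibitem{K26} Knoerr, J.; Translation invariant area measures on convex
bodies. arXiv:2605.30927.

\bibitem{McM} McMullen, P.; Valuations and Euler-type relations on
certain classes of convex polytopes. Proc. London Math. Soc. (3) 35
(1977), 113--135.

\bibitem{Pe} Peetre, J.; Rectification \`a l'article ``Une
caract\'erisation abstraite des op\'erateurs diff\'erentiels''. Math.
Scand. 8 (1960), 116--120.

\bibitem{Sch} Schneider, R.; Convex bodies: the Brunn--Minkowski
theory. Second edition. Cambridge University Press, 2014.

\bibitem{Wh} Whitehead, J.H.C.; On $C^1$-complexes. Ann. of Math. (2)
41 (1940), 809--824.

\bibitem{Za} Z\"ahle, M.; Approximation and characterization of
generalised Lipschitz--Killing curvatures. Ann. Global Anal. Geom. 8
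(1990), 249--260.

\end{thebibliography}
\end{document}
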